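\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\MSL}{\mathbf{MSL}}
\newcommand{\MGL}{\mathbf{MGL}}
\newcommand{\MSp}{\mathbf{MSp}}
\newcommand{\MML}{\mathbf{MML}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Free}{\mathbf{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rto}{\rightsquigarrow}
\newcommand{\parens}[1]{\textup{(}#1\textup{)}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\thom}{\mathnormal{th}}
\DeclareMathOperator{\Spec}{Spec}
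\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{On the universality of the algebraic cobordism spectrum $\MSL$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every commutative monoid $A$ in $SH(S)$ we prove that homomorphisms
$\MSL\to A$ correspond bijectively to normalized special linear orientations
of $A$. The $\varprojlim^1$ obstruction groups of Panin and Walter always
vanish. We also show that an orientation amounts to one Thom class in
$A^{6,3}(\MSL_3)$ satisfying one cocycle identity. The rank cannot be lowered
and the identity cannot be dropped. The proofs rest on a splitting of
$\MSL\wedge\MSL$ over $\ZZ$ into Tate twists of $\MSL$ and of $\MSL/\eta$.
\end{abstract}

\maketitle

\section{Introduction}

Homomorphisms out of Voevodsky's spectrum $\MGL$ are classified by Thom classes
of line bundles (Panin, Pimenov and R\"ondigs \cite{PPR}). In 2010 Panin and
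Walter \cite{PW} introduced the spectra $\MSp$ and $\MSL$. Their main theorem
identifies the homomorphisms from $\MSp$ to a commutative monoid $A$ in $SH(S)$
with the normalized symplectic orientations of $A$, and also with the normalized
Thom classes of the tautological symplectic bundle of rank $2$.

For $\MSL$ they obtained less \cite[Theorem 5.9]{PW}. A normalized special
linear orientation of $A$ is induced by a morphism $\varphi\colon\MSL\to A$
preserving the unit. But the indeterminacy of $\varphi$ and its failure to be
multiplicative are only known to lie in the groups
\begin{equation}\label{E:obstructions}
\varprojlim\nolimits^1 A^{2n-1,n}(MSL_n^{\langle n\rangle}),\qquad
\varprojlim\nolimits^1 A^{4n-1,2n}
(MSL_n^{\langle n\rangle}\wedge MSL_n^{\langle n\rangle}),
\end{equation}
where the $MSL_n^{\langle n\rangle}$ are Thom spaces over finite-dimensional
special linear Grassmannians. They asked whether these groups vanish for Witt
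theory and for hermitian $K$-theory.

Two extreme cases are understood. When the Hopf map $\eta$ is invertible on $A$,
the cohomology of $BSL_n$ was computed by Ananyevskiy \cite{Ana} and the homology
of $\MSL$ by Bachmann and Hopkins \cite{BHop}. For such $A$ over a field,
D'Angelo \cite[Proposition 1.23]{DA} proved the vanishing of the obstruction to
uniqueness, and he records the general case as open. When $A$ is oriented, so
that $\eta$ acts by zero, one can use the description of the homology of $BSU$
by $2$-cocycles due to Ando, Hopkins and Strickland \cite{AHS}. For general $A$
the weak statement of \cite{PW} is the best we have found in the literature; see
the recent discussion in \cite[\S3]{NZ}.

In this paper we treat arbitrary $A$. We prove the universal property, and we
also find the counterpart of the description of symplectic orientations by a
single class. No prime is inverted, and the residue characteristics of $S$ are
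arbitrary.

The single class has rank $3$, and it is subject to a relation. For line bundles
$L,L'$ let
\[
V(L,L')=L\oplus L'\oplus(LL')^{-1}
\]
with the evident trivialization of its determinant. By a \emph{rank $3$ Thom
structure} on $A$ we mean classes $\thom E\in A^{6,3}(E,E-X)$, for the special
linear bundles $E$ of rank $3$ over all $X$ in $Sm/S$, which are compatible with
isomorphisms and pullbacks and give $\Sigma_T^31_A$ on the trivial bundle over
$S$. The \emph{cocycle identity} asks that for any three line bundles on any $X$
\begin{multline}\label{E:cocycle}
\thom V(L_1,L_2)\cup\thom V(L_1L_2,L_3)\cup\thom V(\OO,L_2L_3)\\
=\thom V(L_2,L_3)\cup\thom V(L_1,L_2L_3)\cup\thom V(L_1L_2,\OO).
\end{multline}
The two sides live on Thom spaces of sums of the same nine line bundles. Those
on the right are the ones on the left taken in the order $2,5,9,1,8,6,4,7,3$.
This permutation is even, so it is an isomorphism of special linear bundles,
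and we use it to compare the two sides. In particular every special linear
orientation satisfies \eqref{E:cocycle}.

\begin{thm}\label{T:main}
For every commutative monoid $A$ in $SH(S)$ there are natural bijections between
the sets of

\parens{a} rank $3$ Thom structures on $A$ satisfying the cocycle identity,

\parens{d} normalized special linear orientations on $A^{*,*}$,

\parens{$\alpha$} classes $\vartheta\in A^{6,3}(\MSL_3)$ with
$\vartheta|_{T^{\wedge3}}=\Sigma_T^31_A$ whose pullbacks satisfy the cocycle
identity,

\parens{$\delta$} sequences of classes $\vartheta_n\in A^{2n,n}(\MSL_n)$,
$n\ge1$, with $\vartheta_1|_T=\Sigma_T1_A$ and
$\mu_{mn}^*\vartheta_{m+n}=\vartheta_m\times\vartheta_n$ for all $m,n$,

\parens{$\varepsilon$} homomorphisms of monoids $\MSL\to A$ in $SH(S)$.

\noindent
The groups \eqref{E:obstructions} vanish as soon as $A$ has a rank $3$ Thom
structure.
\end{thm}

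The labels match those of \cite[Theorem 1.1]{PW}. The theorem is sharp in two
respects (\S\ref{S:examples}). Distinct orientations can have the same Thom
classes in rank $2$, and a commutative monoid with a rank $3$ Thom structure
need not have any orientation. Such a monoid does always have Thom classes in all
ranks (Theorem \ref{T:higher}); only their multiplicativity can fail.

The theorem follows from a computation. Write $Y(d)=Y\wedge T^{\wedge d}$.

\begin{thm}\label{T:coop}
Over $\Spec\ZZ$, and hence over any base, there is an equivalence of
$\MSL$-modules
\[
\MSL\wedge\MSL\simeq\bigoplus_{\lambda}\MSL(4|\lambda|)\oplus
\bigoplus_{d}(\MSL/\eta)(d)^{\oplus a_d},
\]
where $\lambda$ runs over all partitions and
$(1+q)\sum a_dq^d=\prod_{i\ge2}(1-q^i)^{-1}-\prod_{i\ge1}(1-q^{4i})^{-1}$.
\end{thm}

Theorem \ref{T:split} is more general. It applies to each $\MSL_n$, and it
allows as coefficients the free associative algebra on a rank $3$ Thom class.
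The latter is what lets us start from rank $3$ alone. The main observation is
that the Euler class of $V(L_1,L_2)$, whose value in the Chow ring is
$-x_1x_2(x_1+x_2)$, is a perfect pairing on $\PP^2\wedge\PP^2$. Since $\PP^2$ is
a twist of the cone of $\eta$, this produces maps out of that cone with any
effect on homology which $Sq^2$ permits (\S\ref{S:cone}). The remaining summands
come from $SL_2$.

Decompositions of the same shape were found by Yang \cite{Yang} for the
Milnor--Witt motives of Grassmannians, and the method of checking them separately
in an oriented and in an $\eta$-periodic theory also appears there. The spectrum
$\MSL/\eta$ is the analogue of the $c_1$-spherical bordism of Conner and Floyd
\cite{CF}. Its relation to $\MGL$ was worked out by Nandy \cite{Nan} and
Zolotarev \cite{Zol}. We also rely on \cite{AHS} and on Haution \cite{Hau}.

All our homomorphisms are in the homotopy category, and we do not study
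$E_\infty$-refinements. As for the Borel structures of \cite{PW}, we show that
an orientation is determined by its Euler classes in ranks $2$ and $3$
(Corollary \ref{C:euler}), but we do not axiomatize those classes.

\section{Preliminaries}

As in \cite{PW}, the scheme $S$ is noetherian of finite dimension with an ample
family of line bundles, and $Sm/S$ consists of the smooth quasi-projective
$S$-schemes. A \emph{normalized special linear orientation} gives Thom classes to
special linear bundles of all ranks. They are compatible with isomorphisms,
pullbacks and direct sums, they induce Thom isomorphisms, and the class of the
trivial line bundle is $\Sigma_T1_A$ \cite[Definitions 5.1 and 5.2]{PW}.

Cofibers and colimits are formed in the stable $\infty$-category underlying
$SH(S)$. We omit $\Sigma_T^\infty$ and write $[-,-]$ for morphisms in $SH(S)$.
\emph{Monoids} are taken in the homotopy category. \emph{Algebras} and
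\emph{modules} are $E_1$-algebras and left modules in the $\infty$-category.
Let $C=\one/\eta$. Then $\PP^2\simeq C(1)$ and $C^\vee\simeq C(-1)$. A projective
space without a subscript $+$ is pointed by a rational point.

Let $V_n$ be the tautological bundle on $BGL_n$ or $BSL_n$, so that
$\MSL_n$ is the Thom space of $V_n$ over $BSL_n$. Put
\[
M_n=\MSL_n(-n),\qquad M_\infty=\colim M_n=\MSL.
\]
We have $M_1\simeq\one$. These spectra are pulled back from $\Spec\ZZ$. The
spectrum $\MSL$ is an $E_\infty$-algebra whose product is compatible with the
direct sum maps $\mu_{mn}\colon M_m\wedge M_n\to M_{m+n}$; see \cite[\S4]{PW} and
\cite[Example 16.22]{BHoy}. Let $G$ be $GL$, or $SL$ with $n\ge2$. The complement
of the zero section of $V_n$ over $BG_n$ is equivalent to $BG_{n-1}$. So a
vector bundle $E$ on $BG_n$ gives a cofiber sequence
\begin{equation}\label{E:gysin}
\Th(E|_{BG_{n-1}})\to\Th E\to\Th(E\oplus V_n).
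\end{equation}
The same holds with $V_n^\vee$ in place of $V_n$.

A map from $M_n$ to a monoid is \emph{unital} if it restricts to the unit on
$\one$. By pullback it gives a Thom class to each special linear bundle $E\to X$
of rank $n$ (see \cite[Lemma 5.4]{PW}), and hence an Euler class $e(E)$. It also
restricts to unital maps in lower ranks. If the target is an algebra $R$, cap
product with the Thom class is an equivalence of $R$-modules
\[
R\wedge\Th E\simeq R\wedge X_+(n).
\]
This is clear for trivial bundles. It follows for schemes by Mayer--Vietoris and
for ind-schemes by taking colimits.

A map $Y\to A$ is \emph{phantom} if it vanishes on every compact spectrum mapping
to $Y$. If $Y$ is a sequential colimit of compact spectra $Y_i$, the phantom maps
form the first term of the Milnor sequence
\begin{equation}\label{E:milnor}
0\to\varprojlim\nolimits^1A^{-1,0}(Y_i)\to[Y,A]\to\varprojlim[Y_i,A]\to0.
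\end{equation}
The sequence is exact without the compactness assumption. The groups
\eqref{E:obstructions} are the groups of phantom maps $\MSL\to A$ and
$\MSL\wedge\MSL\to A$.

\begin{thm}[Haution {\cite[(4.1.6) and \S6.3]{Hau}}]\label{T:haution}
For $r\ge0$ the maps $\PP^{2r}\to S$, $BGL_{2r}\to BGL_{2r+1}$ and
$BSL_{2r+1}\to BGL_{2r+1}$ become isomorphisms in $SH(S)[\eta^{-1}]$.
\end{thm}

Over a prime field $k$ we use Morel's homotopy $t$-structure. It is
nondegenerate and compatible with $\wedge$, and a twist by $(d)$ raises
connectivity by $d$. The unit of its heart is $K=\tau_{\le0}\one$. The heart
contains the commutative $K$-algebras
\[
H=\tau_{\le0}\MGL,\qquad W=K[\eta^{-1}],
\]
and $H$ is the cokernel of $\eta$ on $K$ \cite[Theorem 3.8]{Hoy}. The theory $H$
is oriented, and its coefficient ring $H_{2*,*}$ is $\ZZ$ in degree $0$. By
\eqref{E:gysin} the spectrum $M_n/M_{n-1}$ is $n$-connective, so $M_n/\one$ is
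$2$-connective. Hence $\tau_{\le0}M_n=K$ for $1\le n\le\infty$, and $H$ and $W$
are $\MSL$-algebras. For the same reason \emph{there is only one unital map
from $M_n$ to $H$ or to $W$}.

\section{The oriented homology of $BSL_n$}

In this section $B$ is a commutative monoid with a homomorphism $\MGL\to B$. Its
formal group law makes $B_{2*,*}$ an algebra over the Lazard ring $\LL=MU_*$.

\begin{prop}\label{P:homology}
For $1\le n\le\infty$ the spectrum $B\wedge BSL_{n+}$ is free over $B$ on
generators of bidegrees $(2d,d)$, and
\[
B_{*,*}(BSL_n)\cong B_{*,*}\otimes_{\LL}MU_*(BSU(n)).
\]
This module is a direct summand of $B_{*,*}(BGL_n)$. The isomorphisms respect
direct sums of bundles and the inclusions of the diagonal tori. For finite $n$
the torus $(\PP^\infty)^{n-1}\to BSL_n$ induces a surjection on $B_{*,*}$.
\end{prop}

\begin{proof}
The corresponding description of $B\wedge BGL_{n+}$ is standard
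\cite[\S6]{NSO}. Since $BSL_n$ is the complement of the zero section of
$\det V_n$, the spectrum $B\wedge BSL_{n+}$ is the fiber of
\[
{-}\cap c_1(\det V_n)\colon B\wedge BGL_{n+}\to B\wedge BGL_{n+}(1).
\]
The class $c_1(\det V_n)$ is the same power series over $\LL$ in the Chern
classes as in topology. There the cap product is a surjection of free
$\LL$-modules with free kernel $MU_*(BSU(n))$, so it is split and remains so
after extension of scalars. The compatibilities can be checked inside
$B_{*,*}(BGL_n)$. Finally, the maximal torus of $SU(n)$ induces a surjection on
the integral homology of the classifying spaces, hence on $MU_*$.
\end{proof}

In the arguments of power series, $+$ and $-$ now refer to the formal group law.
A \emph{symmetric $2$-cocycle} is a series $f(x,y)=f(y,x)$ with $f(0,0)=1$ and
\[
f(x,y)f(x+y,z)=f(y,z)f(x,y+z).
\]
A virtual $SU$-bundle on $(\mathbb{CP}^\infty)^2$ has a generating series in
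$MU_*(BSU)[[x,y]]$. Its coefficient of $x^iy^j$ is the image of the homology class
dual to $x^iy^j$. Sums of bundles give products of series.

\begin{thm}[Ando, Hopkins and Strickland {\cite[Theorem 2.29]{AHS}}]\label{T:AHS}
The generating series $f^u$ of $L_1+L_2-L_1L_2-1$ is the universal symmetric
$2$-cocycle over an $\LL$-algebra. In particular its coefficients generate the
$\LL$-algebra $MU_*(BSU)$.
\end{thm}

This is the case $k=2$ of the cited theorem for periodic complex cobordism. We
have changed the sign of the virtual bundle, which inverts the series. If $g^u$
is the generating series of $V(L_1,L_2)$, then
\begin{equation}\label{E:fg}
f^u(x,y)=g^u(x,y)/g^u(x+y,0).
\end{equation}
Put $\Free=\bigoplus_{l\ge0}M_3^{\wedge l}$, and let $m\colon\Free\to\MSL$ be the
homomorphism of monoids extending $M_3\to\MSL$. Theorem \ref{T:AHS}, formula
\eqref{E:fg} and the Thom isomorphism give:

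\begin{cor}\label{C:generate}
The map $m$ is surjective on $B_{*,*}$.
\end{cor}

\begin{prop}\label{P:oriented}
A unital map $\vartheta\colon M_3\to B$ satisfying the cocycle identity extends
to a homomorphism of monoids $\MSL\to B$.
\end{prop}

\begin{proof}
The class $\vartheta$ is the Thom class of the orientation multiplied by some
$\gamma\in B^{0,0}(BSL_3)$. Let $g(x,y)$ be the value of $\gamma$ on the universal
$V(L_1,L_2)$. Then $g(0,0)=1$. By Proposition \ref{P:homology}, the series $g$
determines $\gamma$, and $\gamma$ is a power series in the Chern classes. So $g$
is invariant under permutations of $x$, $y$ and $-x-y$. Cancelling the Thom
classes of the orientation from \eqref{E:cocycle} leaves
\[
g(x,y)\,g(x+y,z)\,g(0,y+z)=g(y,z)\,g(x,y+z)\,g(x+y,0).
\]
This says that $f(x,y)=g(x,y)/g(x+y,0)$ is a symmetric $2$-cocycle. Since
$f(z,-z)=g(z,-z)=g(z,0)$, we have
\[
g(x,y)=f(x,y)\,f(x+y,-x-y).
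\]
The same formula relates $g^u$ to $f^u$. Theorem \ref{T:AHS} gives a map of
$\LL$-algebras $MU_*(BSU)\to B_{2*,*}$ taking $f^u$ to $f$, and therefore $g^u$
to $g$. It is graded because $f$ is homogeneous. By Proposition \ref{P:homology}
and the Thom isomorphism it defines a map of $B_{*,*}$-algebras
$B_{*,*}(\MSL)\to B_{*,*}$. As $B\wedge\MSL$ is free, this is the same as a
homomorphism of monoids $\MSL\to B$. Its restriction to $M_3$ has the series $g$,
so it is $\vartheta$.
\end{proof}

\section{Connected algebras}

\begin{defn}
An algebra $R$ over $\Spec\ZZ$ is \emph{connected} if for every prime field $k$
the pullback $R_k$ is connective and the unit induces $K\simeq\tau_{\le0}R_k$.
\end{defn}

A connected algebra comes with algebra maps $R_k\to H$ and $R_k\to W$. The
algebras $\one$ and $\MSL$ are connected. For a spectrum $Y$ under $\one$, let
$J(Y)$ be the free algebra on $Y$ with unit the given map. Thus $J$ is left
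adjoint to the forgetful functor from $E_1$-algebras to $E_0$-algebras
\cite[\S3.1.3]{Lur}.

\begin{lem}\label{L:james}
The algebra $J(M_3)$ is connected.
\end{lem}

\begin{proof}
A symmetric monoidal left adjoint commutes with $J$, because its right adjoint
commutes with the forgetful functors. Apply this to base change to $k$, to the
inclusion of the connective spectra, and to the functor $\tau_{\le0}$ from
connective spectra to the heart. We find that $J(M_3)_k$ is connective and that
its truncation is $J(K)$ formed in the heart. This is $K$, since $K$ is the unit.
\end{proof}

\begin{lem}\label{L:detect}
Let $R$ be connected, and let $f$ be a map between $R$-modules which are bounded
below over each prime field. If $H\wedge_{R_k}f_k$ and $W\wedge_{R_k}f_k$ are
equivalences for every prime field $k$, then $f$ is an equivalence.
\end{lem}

\begin{proof}
The pullbacks to the residue fields are jointly conservative
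\cite[Proposition B.3]{BHoy}. So fix $k$, and let $N$ be the cofiber of $f_k$.
Suppose an $i$-connective $R_k$-module has $i$th homotopy object $\pi$. Then the
$i$th homotopy objects of its extensions to $H$ and $W$ are the cokernel of
$\eta$ on $\pi$ and $\pi[\eta^{-1}]$ respectively.

Apply this to $N\wedge C$, on whose homotopy objects $\eta^2$ acts by zero. Its
extension to $H$ vanishes, so its lowest homotopy object would satisfy
$\pi=\eta\pi=\eta^2\pi=0$. Thus $N\wedge C=0$, and $\eta$ is invertible on $N$.
The lowest homotopy object of $N$ would now satisfy $\pi=\pi[\eta^{-1}]=0$.
Hence $N=0$.
\end{proof}

\emph{In \S\S\ref{S:witt}--\ref{S:split} we work over $\Spec\ZZ$ and fix a
connected algebra $R$ with a unital map $M_3\to R$.} The two cases needed later
are $\MSL$ and $J(M_3)$. By the uniqueness of unital maps, any Thom or Euler
classes in $R$ defined by a unital map $M_n\to R$ go to the standard ones in $H$
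and $W$.

\section{The Witt homology of $BSL_n$}\label{S:witt}

For $SL_2$ the sequence \eqref{E:gysin} gives a cofiber sequence
\[
R\to R\wedge BSL_{2+}\xrightarrow{{-}\cap e(V_2)}R\wedge BSL_{2+}(2).
\]
The first map has a retraction, so the second has a section. We may therefore
choose $\sigma_i\in R_{4i,2i}(BSL_2)$ such that $\sigma_0$ is the class of the
base point and $\sigma_{i+1}\cap e(V_2)=\sigma_i$. The Thom isomorphism lets us
view $\sigma_i$ in $R_{4i,2i}(M_2)$, and there $\sigma_0$ is the unit.

Let $I_{2r+1}$ be the set of sequences $\nu_1\ge\dots\ge\nu_r\ge0$ of even
integers. Let $I_{2r}$ be the set of sequences $\nu_1\ge\dots\ge\nu_r\ge0$ of
integers all of the same parity. Let $I_\infty$ be the set of partitions into
even parts, which is the union of the $I_{2r+1}$ if trailing zeros are ignored.
For $\nu\in I_n$ let
\[
\sigma_\nu\in R_{4|\nu|,2|\nu|}(M_n)
\]
be the image of $\sigma_{\nu_1}\times\dots\times\sigma_{\nu_r}$ under
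$M_2^{\wedge r}\to M_{2r}\to M_n$.

The next result is a form of the computations in \cite{Ana} and
\cite[\S4]{BHop}. We include a proof because we need this basis in every
characteristic.

\begin{prop}\label{P:witt}
Over any prime field and for $1\le n\le\infty$, the images of the $\sigma_\nu$
give an equivalence $\bigoplus_{\nu\in I_n}W(2|\nu|)\to W\wedge M_n$.
\end{prop}

\begin{proof}
The Thom isomorphisms of $W$ are multiplicative, so we may replace $M_n$ by
$BSL_{n+}$. Let $N_n$ be the cofiber of the map in question. It is connective,
and $N_1=0$. Let $r\ge1$, and let $(n,a)$ be $(2r,1)$ or $(2r+1,2)$. We claim that
there is a cofiber sequence
\begin{equation}\label{E:step}
W\wedge BSL_{2r-1,+}\to W\wedge BSL_{n+}\to W\wedge BSL_{n+}(2ar)
\end{equation}
whose second map is cap product with a class restricting on $(BSL_2)^r$ to
$e(V_2)^a\times\dots\times e(V_2)^a$, up to a unit of $W^{0,0}(k)$.

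For $n=2r$ this is \eqref{E:gysin}. For $n=2r+1$, Theorem \ref{T:haution}
identifies the first map with the one induced by $BGL_{2r-1}\to BGL_{2r}$. Its
cofiber is $W\wedge\Th V_{2r}$. By \eqref{E:gysin} the map
$\Th V_{2r}\to\Th(V_{2r}\oplus V_{2r}^\vee)$ has fiber $(\Th V_{2r-1})(1)$. This
is a twist of the cofiber of $BGL_{2r-2}\to BGL_{2r-1}$, so it is killed by $W$.
The Thom isomorphism of the special linear bundle $V_{2r}\oplus V_{2r}^\vee$ now
gives \eqref{E:step}, with the class $e(V_{2r}\oplus V_{2r}^\vee)$. It restricts
as claimed because $V_2^\vee\cong V_2$ on $BSL_2$.

The $\nu\in I_n$ with $\nu_r=0$ form $I_{2r-1}$. On the others,
$\nu\mapsto\nu'=\nu-(a,\dots,a)$ is a bijection onto $I_n$, and the second map of
\eqref{E:step} takes $\sigma_\nu$ to a unit times $\sigma_{\nu'}$. We obtain a
cofiber sequence $N_{2r-1}\to N_n\to N_n(2ar)$. By induction $N_{2r-1}=0$. So
$N_n\simeq N_n(2ar)$ is infinitely connective, and it vanishes. The case
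$n=\infty$ is the colimit of the odd cases.
\end{proof}

\section{Maps out of the cone of $\eta$}\label{S:cone}

We write $Y\rto Y'$ for a map of $R$-modules $R\wedge Y\to R\wedge Y'$. Over each
prime field it induces a map on $H$-homology. Two such maps can be smashed
together by applying one after the other, and this induces the tensor product on
$H$-homology. We need to control these induced maps for all prime fields at once.

\begin{defn}
A \emph{marking} of a spectrum $Y$ over $\ZZ$ consists of a graded free abelian
group $h(Y)$, an equivalence of $H$-modules
$H\wedge Y_k\simeq\bigoplus_dh_d(Y)\otimes H(d)$ for each prime field $k$, and a
differential $\partial$ of degree $-1$ on $h(Y)/2$. A map $Y\rto Y'$ is
\emph{marked} if the induced map $h(Y)\to h(Y')$ is independent of $k$ and commutes
with $\partial$. It is \emph{onto} if that map is surjective.
\end{defn}

Twists, sums and smash products inherit markings, the last by the Leibniz rule.
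Let $D$ be the derivation of $\FF_2[x_1,\dots,x_n]$ with $Dx_i=x_i^2$. We mark
projective spaces using the basis $\beta_i$ dual to the powers of
$x=c_1(\OO(1))$, with $\partial$ dual to $D$. Thus
$\partial\beta_i=(i-1)\beta_{i-1}$. On the elementary symmetric polynomials we have
\begin{equation}\label{E:wu}
Dc_i=c_1c_i+(i+1)c_{i+1}.
\end{equation}
So $D$ acts on the quotient $\FF_2[c_2,\dots,c_n]$ of the symmetric polynomials
by $c_1$. Using Proposition \ref{P:homology} and the Thom isomorphism, we mark
$M_n$ by the graded dual of $\ZZ[c_2,\dots,c_n]$, with $\partial$ dual to $D$.
The diagonals of projective spaces and the maps $\mu_{mn}$ and $m$ are marked,
since on cohomology they are linear substitutions in the $x_i$.

\begin{defn}
A pair $(y,z)\in h_{d+1}(Y)\times h_d(Y)$ is \emph{admissible} if
$z\equiv\partial y$ modulo $2$. A marked map $C(d)=\PP^2(d-1)\rto Y$
\emph{realizes} the pair if it sends $(\beta_2,\beta_1)$ to $(y,z)$. We call $Y$
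\emph{full} if every admissible pair is realized.
\end{defn}

The realized pairs form a group in each degree. Twists and direct sums of full
spectra are full.

\begin{lem}\label{L:onto}
Let $Y'$ be full, and let $f\colon Y'\rto Y$ be marked and onto. Then every
admissible pair of $Y$ is realized by a map which factors through $f$.
\end{lem}

\begin{proof}
Given $(y,z)$, lift $y$ to $y'$ and choose $z'\equiv\partial y'$. Then
$z-f(z')=2f(w)$ for some $w$. Realize $(y',z'+2w)$ and compose with $f$.
\end{proof}

\begin{lem}\label{L:maps}
There are marked maps
\[
u\colon\PP^\infty\rto\PP^2,\qquad\kappa\colon\PP^2\rto\PP^2(-1)
\]
such that $u$ is a retraction of the inclusion, $\kappa(\beta_1)=2\beta_2$ and
$\kappa(\beta_2)=0$.
\end{lem}

\begin{proof}
Let $L_1,L_2$ be the two bundles $\OO(1)$ on $\PP^\infty\times\PP^2$. The Euler
classes in $R$ of $V(L_1,L_2)$ and of $L_1L_2\oplus(L_1L_2)^{-1}$ map to
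$-x_1x_2(x_1+x_2)$ and $-(x_1+x_2)^2$ in $H$. On the stable summand
$\PP^\infty\wedge\PP^2$ these images become $-x_1^2x_2-x_1x_2^2$ and $-2x_1x_2$.
By duality we get maps
\[
v\colon\PP^\infty\rto(\PP^2)^\vee(3),\qquad
v'\colon\PP^\infty\rto(\PP^2)^\vee(2).
\]
Over every $k$ we have $v(\beta_1)=-x^2$, $v(\beta_2)=-x$ and $v'(\beta_1)=-2x$,
and the other $\beta_i$ go to $0$. So $v_0=v|_{\PP^2}$ is an isomorphism on
$H$-homology. Its source and target are twists of $C$, which $W$ kills. By Lemma
\ref{L:detect}, $v_0$ is an equivalence. Put $u=v_0^{-1}v$ and
$\kappa=v_0^{-1}(-1)\circ v'|_{\PP^2}$. The map $u$ commutes with $\partial$
because $\partial\beta_3=0$, and $\kappa$ does because it is zero modulo $2$.
\end{proof}

\begin{prop}\label{P:full}
The spectra $\one$ and $\PP^{2r}$ are full, and a smash product of two full
spectra is full.
\end{prop}

\begin{proof}
Let $\tau\colon\PP^2(-1)\to\PP^1\to\PP^2$ be the projection to the top cell
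followed by the inclusion. The admissible pairs of $\PP^2$ are generated by
\[
(\beta_2,\beta_1),\qquad(\beta_1,0),\qquad(0,2\beta_2),\qquad(0,2\beta_1).
\]
They are realized by the identity, $\tau$, $\kappa(1)$ and $\tau\kappa$. So
$\PP^2$ is full. Then $\one$ is full by Lemma \ref{L:onto} applied to
$\PP^2(-2)\to\one$.

Cap product with $e(\OO(1)\oplus\OO(-1))$ induces on the summand $\PP^\infty$ of
$\PP^\infty_+$ a map $b\colon\PP^\infty\rto\PP^\infty(2)$. It kills $\beta_1$ and
$\beta_2$, and it sends $\beta_i$ to $-\beta_{i-2}$ for $i\ge3$. Hence
\begin{equation}\label{E:Psplit}
(ub^i)_{0\le i<r}\colon\PP^{2r}\rto\bigoplus_{0\le i<r}\PP^2(2i)
\end{equation}
is marked and bijective on $h$. Both sides are killed by $W$ (Theorem
\ref{T:haution}), so it is an equivalence. Its inverse is marked, and $\PP^{2r}$
is full.

Next consider $\PP^2\wedge\PP^2$. The inclusions of $\PP^1\wedge\PP^2$ and
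$\PP^2\wedge\PP^1$ reach all the basis elements except $\beta_2\otimes\beta_2$.
That one is the image of $\beta_4$ under the diagonal of $\PP^4$ followed by
$u\wedge u$. By Lemma \ref{L:onto}, $\PP^2\wedge\PP^2$ is full.

A full spectrum receives a marked map which is onto from a sum of twists of
$\PP^2$. So a smash product of two full spectra receives one from a sum of twists
of $\PP^2\wedge\PP^2$, and Lemma \ref{L:onto} applies again.
\end{proof}

\begin{cor}\label{C:full}
If $n$ is finite and there is a unital map $M_n\to R$, then $M_n$ is full. The
spectra $M_3$, $\Free$ and $\MSL$ are full, and every admissible pair of $\MSL$ is
realized by a map factoring through $m$.
\end{cor}

\begin{proof}
On $(\PP^{2r})^{n-1}$ take the bundle
$L_1\oplus\dots\oplus L_{n-1}\oplus(L_1\cdots L_{n-1})^{-1}$. Its Thom isomorphism
and its classifying map give a marked map $(\PP^{2r})^{n-1}_+\rto M_n$ with full
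source. The sum of these maps over $r$ is onto by Proposition \ref{P:homology}.
So $M_n$ is full. This applies to $M_3$, and then $\Free$ is full by Proposition
\ref{P:full}. The map $m$ is onto by Corollary \ref{C:generate}, and Lemma
\ref{L:onto} gives the rest.
\end{proof}

\section{The splitting theorem}\label{S:split}

\begin{lem}\label{L:basis}
For $1\le n\le\infty$ the group $h(M_n)$ has a homogeneous basis consisting of
the images of the $\sigma_\nu$ with $\nu\in I_n$ and of the members of a family of
admissible pairs $(y_j,z_j)$. The images of the $\sigma_\nu$ do not depend on $k$,
and they form a basis of the homology of $\partial$.
\end{lem}

\begin{proof}
By \eqref{E:wu} we have $Dc_{2i}=c_{2i+1}$ and $Dc_{2i+1}=0$ in
$\FF_2[c_2,\dots,c_n]$, where $c_{n+1}=0$. By the K\"unneth formula the cohomology
of $D$ is
\[
\FF_2[c_2^2,c_4^2,\dots,c_{2r}^2]\quad(n=2r+1),\qquad
\FF_2[c_2^2,\dots,c_{2r-2}^2,c_{2r}]\quad(n=2r).
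\]
For $n=\infty$ use the first formula with $r=\infty$. Identify $c_{2i}$ with the
$i$th elementary symmetric function of variables $t_1,\dots,t_r$, and let
$p_\nu\in\ZZ[c_2,c_4,\dots]$ be the monomial symmetric function of exponent $\nu$.
The formulas above say that the $p_\nu$ with $\nu\in I_n$ are cocycles modulo $2$
and form a basis of the cohomology.

Restriction to $(BSL_2)^r$ kills the odd Chern classes and realizes this
identification, with $t_i$ the Euler class of the $i$th factor. So the value of a
polynomial on $\sigma_\nu$ is the coefficient of $t^\nu$ in its restriction. This
does not depend on $k$, and it gives
$\langle p_{\nu'},\sigma_\nu\rangle=\delta_{\nu\nu'}$. The image of $D$ lies in the
ideal of the odd Chern classes, so $\partial\sigma_\nu=0$. Thus the $\sigma_\nu$
form a basis of the homology of $\partial$.

Let $h'\subset h(M_n)$ be the common kernel of the $p_\nu$ with $\nu\in I_n$. Then
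$h(M_n)=\bigoplus\ZZ\sigma_\nu\oplus h'$. Modulo $2$ this is a decomposition of
complexes, and $h'/2$ is acyclic. So $h'/2$ has a basis of the form
$\{\bar y_j,\partial\bar y_j\}$. Each $h'_d$ has finite rank and
$GL_N(\ZZ)\to GL_N(\FF_2)$ is surjective. Hence this basis lifts to a basis
$\{y_j,z_j\}$ of $h'$.
\end{proof}

\begin{thm}\label{T:split}
Let $R$ be a connected algebra with a unital map $M_3\to R$.

\parens{1} For $1\le n\le\infty$ there is an equivalence of $R$-modules
\[
\bigoplus_{\nu\in I_n}R(2|\nu|)\oplus\bigoplus_d(R\wedge C(d))^{\oplus a_{n,d}}
\xrightarrow{\ \simeq\ }R\wedge M_n
\]
given on the first sum by the $\sigma_\nu$. The multiplicities are determined by
\[
(1+q)\sum_da_{n,d}\,q^d=\prod_{i=2}^n(1-q^i)^{-1}-\sum_{\nu\in I_n}q^{2|\nu|}.
\]

\parens{2} The map $1\wedge m\colon R\wedge\Free\to R\wedge\MSL$ has an $R$-linear
section $s$ with $s(\sigma_\nu)=\sigma_{\nu_1}\times\dots\times\sigma_{\nu_l}$,
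where $\nu_1,\dots,\nu_l$ are the nonzero parts of $\nu\in I_\infty$.

\parens{3} There is a unital map $\MSL\to R$.
\end{thm}

\begin{proof}
Suppose $M_n$ is full. Realize the pairs of Lemma \ref{L:basis}. Together with
the $\sigma_\nu$ they define a map as in (1), and counting ranks gives the
multiplicities. The map is an equivalence after extension to $H$ by Lemma
\ref{L:basis}. It is one after extension to $W$ by Proposition \ref{P:witt},
since $W\wedge C=0$. So it is an equivalence by Lemma \ref{L:detect}.

By Corollary \ref{C:full} this proves (1) for $n=3$ and $n=\infty$. For $n=\infty$
we may realize the pairs by maps factoring through $m$. These factorizations and
the stated lifts of the $\sigma_\nu$ define $s$. The summand with
$\nu=\varnothing$ is the unit $R\to R\wedge\MSL$, and projection onto it gives
(3). By (3) and Corollary \ref{C:full} every $M_n$ is full, so (1) holds for all
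$n$.
\end{proof}

Theorem \ref{T:coop} is the case $R=\MSL$, $n=\infty$. By the Thom isomorphism,
part (1) also decomposes $\MSL\wedge BSL_{n+}$.

\section{Higher rank Thom classes and phantom maps}

We return to the base $S$, to which the decompositions above pull back.

\begin{thm}\label{T:higher}
Let $A$ be a monoid in $SH(S)$ with a unital map $\vartheta\colon M_3\to A$. Then
there is a unital map $\MSL\to A$, and the map $A\to\MSL\wedge A$ induced by the
unit has a retraction.
\end{thm}

\begin{proof}
For the first assertion we may replace $A$ by its direct image on $\Spec\ZZ$.
The internal endomorphism object $\End(A)$ is an algebra \cite[\S4.7.1]{Lur},
although $A$ is only a monoid. Left multiplication by $\vartheta$ is a unital map
$M_3\to\End(A)$. After choosing a homotopy between the two units, we can extend it
to an algebra map $J(M_3)\to\End(A)$. Lemma \ref{L:james} and Theorem
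\ref{T:split}(3) give the first of the unital maps
\[
\MSL\to J(M_3)\to\End(A)\to A,
\]
and the last is evaluation on the unit of $A$. The retraction is then
$\MSL\wedge A\to A\wedge A\to A$.
\end{proof}

\begin{thm}\label{T:phantom}
Suppose that $A$ is a retract in $SH(S)$ of an $\MSL$-module.

\parens{1} Every phantom map to $A$ from $M_n$, $BSL_{n+}$, $\MSL$ or
$\MSL\wedge\MSL$ is zero.

\parens{2} The maps $m^*\colon[\MSL,A]\to[\Free,A]$ and
$(m\wedge m)^*\colon[\MSL\wedge\MSL,A]\to[\Free\wedge\Free,A]$ are injective.

\parens{3} The map $[Z\wedge C,A]\to[Z\wedge C,A\wedge\MGL]$ is injective for every
spectrum $Z$.
\end{thm}

\begin{proof}
The assertions pass to retracts, so assume that $A$ is an $\MSL$-module. Maps
$Y\to A$ are then the same as module maps $\MSL\wedge Y\to A$.

(1) Each of these spectra $Y$ is a sequential colimit of compact spectra $Y_i$. By
Theorem \ref{T:split}(1), applied twice in the last case, $\MSL\wedge Y$ is a
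direct sum of compact modules. The inclusion of each summand factors through some
$\MSL\wedge Y_i$. So a phantom map vanishes on every summand.

(2) By Theorem \ref{T:split}(2), both $m$ and $m\wedge m$ become split surjections
of modules after smashing with $\MSL$.

(3) We use Nandy's equivalence $\MSL\wedge\PP^\infty(-1)\simeq\MGL$ \cite{Nan},
induced by $\PP^\infty\simeq\MGL_1$ and the product of $\MGL$. (It also follows
from Lemma \ref{L:detect} with $R=\one$. Indeed $W$ kills both sides, and on
$H$-homology it is the isomorphism induced by $BSU\times BU(1)\simeq BU$.) The
retraction $u$ of Lemma \ref{L:maps} then makes $\MSL\wedge C$ a retract of $\MGL$.
Hence $A\wedge C^\vee\simeq A\wedge C(-1)$ is a retract of the $\MGL$-module
$A\wedge\MGL(-1)$. It follows that $A\wedge C^\vee\to A\wedge C^\vee\wedge\MGL$ is
split injective. Now apply $[Z,-]$.
\end{proof}

\begin{rem}
The metalinear cobordism spectrum satisfies
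$\MML\simeq\MSL\oplus\MGL(1)\simeq\MSL\wedge\PP^\infty_+$ by
\cite[Theorem A]{NZ}. By \eqref{E:Psplit} the inclusions $\PP^{2r}\to\PP^{2r+2}$
split after smashing with $\MSL$, so $\MSL\wedge\PP^\infty_+$ is a sum of compact
modules. The proof of (1) therefore applies to $\MML$ and $\MML\wedge\MML$. So the
$\varprojlim^1$ obstructions to the universality of $\MML$ mentioned in
\cite[\S3]{NZ} vanish as well.
\end{rem}

\section{The universality of $\MSL$}

Let $A$ be a commutative monoid in $SH(S)$. We identify classes
$\vartheta\in A^{6,3}(\MSL_3)$ restricting to $\Sigma_T^31_A$ with unital maps
$M_3\to A$.

\begin{thm}\label{T:a.alpha}
Pullback is a bijection from unital maps $M_3\to A$ to rank $3$ Thom structures
on $A$. It restricts to a bijection
\parens{$\alpha$} $\to$ \parens{a}. If $A$ has a rank $3$ Thom structure, then the
groups \eqref{E:obstructions} vanish.
\end{thm}

\begin{proof}
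After passing to an affine bundle over its base, every special linear bundle is
pulled back from a finite special linear Grassmannian \cite[\S5]{PW}. So a Thom
structure is determined by its values on the tautological bundles over these
Grassmannians. Those values form a compatible system, which lifts by
\eqref{E:milnor} to a unital map $M_3\to A$. The lift is unique up to phantom
maps. Theorem \ref{T:higher} shows that $A$ is a retract of an $\MSL$-module.
Theorem \ref{T:phantom}(1) then gives both the uniqueness and the last assertion.
\end{proof}

\begin{thm}\label{T:alpha.epsilon}
Restriction to $M_3$ is a bijection \parens{$\varepsilon$} $\to$ \parens{$\alpha$}.
\end{thm}

\begin{proof}
A homomorphism defines a normalized orientation \cite[Theorem 5.5]{PW}, so its
restriction satisfies the cocycle identity. Conversely let $\vartheta$ be as in
($\alpha$), and let $\Theta\colon\Free\to A$ be the homomorphism extending it. By
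Theorem \ref{T:higher} we may use Theorem \ref{T:phantom} for $A$.

A homomorphism $\varphi$ extending $\vartheta$ satisfies $\varphi m=\Theta$. By
Theorem \ref{T:phantom}(2) this equation has at most one solution $\varphi$ in
$[\MSL,A]$. Any solution is unital and extends $\vartheta$. It is also
multiplicative, because $\varphi\mu_{\MSL}$ and $\mu_A(\varphi\wedge\varphi)$
agree after composition with $m\wedge m$. It remains to find a solution.

A solution for the image of $\vartheta$ in the commutative monoid $\MSL\wedge A$
gives one for $\vartheta$ by composing with the retraction onto $A$. So we replace
$A$ by $\MSL\wedge A$. A map $f\colon Y\to A$ now corresponds to a module map
$\tilde f\colon\MSL\wedge Y\to A$. Take the section $s$ of Theorem \ref{T:split}(2)
for $R=\MSL$, and define $\varphi$ by $\tilde\varphi=\tilde\Theta s$. We must show
that
\[
\Delta=\tilde\Theta-\tilde\varphi(1\wedge m)\colon\MSL\wedge\Free\to A
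\]
is zero. Theorem \ref{T:split}(1) for $n=3$ decomposes
$\MSL\wedge M_3^{\wedge l}$ as the sum of a module $\MSL\wedge Z_l\wedge C$, for some
spectrum $Z_l$, and the free module on the classes
$\sigma_{i_1}\times\dots\times\sigma_{i_l}$ with all $i_j$ even.

Consider one of these classes, and let $\nu\in I_\infty$ be obtained by sorting
the $i_j$ and deleting the zeros. Recall that $\sigma_0$ is the unit and that
elements of bidegree $(4i,2i)$ are central. So $1\wedge m$ sends the class to
$\sigma_\nu$, and
\[
\tilde\Theta(\sigma_{i_1}\times\dots\times\sigma_{i_l})
=\prod_j\tilde\vartheta(\sigma_{i_j})
=\tilde\Theta s(\sigma_\nu)=\tilde\varphi(\sigma_\nu).
\]
Thus $\Delta$ vanishes on the free summand.

Let $\iota\colon A\to B=A\wedge\MGL$ be the natural map, and let $\MSL$ act on $B$
through $A$. Proposition \ref{P:oriented} gives $\psi\colon\MSL\to B$ with
$\psi m=\iota\Theta$. Then
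$\iota\tilde\varphi=\tilde\psi(1\wedge m)s=\tilde\psi$, and so $\iota\Delta=0$. The
restriction of $\Delta$ to $\MSL\wedge Z_l\wedge C$ thus corresponds to a map
$Z_l\wedge C\to A$ killed by $\iota$. It is zero by Theorem \ref{T:phantom}(3).
\end{proof}

\begin{thm}\label{T:d.delta}
The natural maps \parens{$\varepsilon$} $\to$ \parens{$\delta$} and
\parens{$\varepsilon$} $\to$ \parens{d} are bijections.
\end{thm}

\begin{proof}
Both are injective by Theorems \ref{T:a.alpha} and \ref{T:alpha.epsilon}. An
element of ($\delta$) or (d) gives a rank $3$ Thom structure, so Theorem
\ref{T:phantom} applies to $A$.

A sequence $(\vartheta_n)$ is compatible with the maps $M_n\to M_{n+1}$. By
\eqref{E:milnor} it comes from a unital map $\varphi\colon\MSL\to A$. On
$M_3^{\wedge l}$ the map $m$ factors through $M_{3l}$, so there $\varphi m$ is the
$l$-fold product of $\vartheta_3$. Hence $\varphi m$ is a homomorphism, and so is
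$\varphi$ by Theorem \ref{T:phantom}(2).

By \cite[Theorem 5.9]{PW}, an orientation is induced by a unital map $\varphi$ such
that $\varphi\mu_{\MSL}-\mu_A(\varphi\wedge\varphi)$ lies in the second group of
\eqref{E:obstructions}. That group is zero.
\end{proof}

This completes the proof of Theorem \ref{T:main}.

\begin{cor}\label{C:euler}
Two normalized special linear orientations of $A$ with the same Euler classes in
ranks $2$ and $3$ are equal.
\end{cor}

\begin{proof}
Let $\Delta\colon M_3\to A$ be the difference of their classes ($\alpha$). To show
that it vanishes we may again replace $A$ by $\MSL\wedge A$. By Theorem
\ref{T:phantom}(1) the universal Euler classes on $BSL_2$ and on $BSL_3$ agree.
The zero section $BSL_{2+}\to\MSL_2$ is stably split surjective by
\eqref{E:gysin}. So $\Delta$ vanishes on $M_2$, and $\tilde\Delta$ kills the
$\sigma_i$. For $B=A\wedge\MGL$, the map $B^{*,*}(BSL_3)\to B^{*,*}(BSL_2)$ is
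surjective by Proposition \ref{P:homology}. So $B^{*,*}(\MSL_3)\to B^{*,*}(BSL_3)$
is injective, and $\Delta$ vanishes in $B$. Theorems \ref{T:split}(1) and
\ref{T:phantom}(3) now give $\Delta=0$.
\end{proof}

\section{Two examples}\label{S:examples}

\begin{prop}
There is a commutative monoid with two distinct normalized special linear
orientations which agree in rank $2$.
\end{prop}

\begin{proof}
Over $\mathbb Q$ let $A=H\oplus H(3)=H[t]/(t^2)$, with $t\in A^{-6,-3}$. The class
$c_3$ is additive on special linear bundles because their $c_1$ vanishes. So
multiplying the standard Thom class of each $E$ by $1+t\,c_3(E)$ gives a second
orientation. It agrees with the first in rank $2$ and differs from it in rank $3$.
\end{proof}

\begin{prop}
There is a commutative monoid in $SH(\mathbb C)$ which has a rank $3$ Thom
structure and no normalized special linear orientation.
\end{prop}

\begin{proof}
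Let $E$ be the Thom spectrum of the double loop map
$\Omega^2\Sigma^2BSU(3)\to BSU$ extending the inclusion. It is a homotopy
commutative ring spectrum with a unital map $\Sigma^{-6}MSU(3)\to E$. Let $A$ be
the image of $E$ under the right adjoint of complex realization. It is a
commutative monoid with a unital map $M_3\to A$. By Theorem \ref{T:main} and
adjunction, an orientation of $A$ would give a ring map $\varphi\colon MSU\to E$.

We use homology modulo $2$, with topological degrees and with $\partial$ dual to
$Sq^2$. The Thom isomorphisms of $MSU$ and $E$ respect products and $\partial$. The
groups $H_6(MSU)$ and $H_6(E)$ have dimension one, and their generators $z$ and
$z'$ are detected by $Sq^6$ of the Thom class. So $\varphi_*z=z'$. The class $z^2$
is a cycle of degree $12$. By Lemma \ref{L:basis} the homology of $\partial$ on
$H_*(MSU)$ lies in degrees divisible by $8$. Thus $z^2$ is in the image of
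$\partial$, and so is $z'^2$.

On the other hand, $\partial$ preserves the weight grading of
$H_*(\Omega^2\Sigma^2BSU(3))$ by Snaith's splitting \cite{Sna}. The part of weight
$2$ and even degree is the symmetric square of $\widetilde H_*(BSU(3))$
\cite[Part III]{CLM}, and $\partial$ acts on it as a derivation. The monomial
$z'^2$ can occur in some $\partial(ab)$ only if $\partial$ is nonzero on
$H_8(BSU(3))$. But $Sq^2c_3=0$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ana} A.~Ananyevskiy, \emph{The special linear version of the projective
bundle theorem}, Compos. Math. \textbf{151} (2015), 461--501.

\bibitem{AHS} M.~Ando, M.~J. Hopkins and N.~P. Strickland, \emph{Elliptic spectra,
the Witten genus and the theorem of the cube}, Invent. Math. \textbf{146} (2001),
595--687.

\bibitem{BHop} T.~Bachmann and M.~J. Hopkins, \emph{$\eta$-periodic motivic stable
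homotopy theory over fields}, arXiv:2005.06778.

\bibitem{BHoy} T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory},
Ast\'erisque \textbf{425} (2021).

\bibitem{CLM} F.~R. Cohen, T.~J. Lada and J.~P. May, \emph{The homology of iterated
loop spaces}, Lecture Notes in Math. \textbf{533}, Springer, 1976.

\bibitem{CF} P.~E. Conner and E.~E. Floyd, \emph{Torsion in $SU$-bordism}, Mem.
Amer. Math. Soc. \textbf{60} (1966).

\bibitem{DA} A.~D'Angelo, \emph{KW-Euler classes via twisted symplectic bundles},
arXiv:2411.06504.

\bibitem{Hau} O.~Haution, \emph{Odd rank vector bundles in eta-periodic motivic
homotopy theory}, J. Inst. Math. Jussieu, doi:10.1017/S1474748023000294;
arXiv:2203.06021.

\bibitem{Hoy} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology},
J. Reine Angew. Math. \textbf{702} (2015), 173--226.

\bibitem{Lur} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Nan} A.~Nandy, \emph{An interpolation between special linear and general
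algebraic cobordism MSL and MGL}, arXiv:2310.15721.

\bibitem{NZ} A.~Nandy and E.~Zolotarev, \emph{On the metalinear algebraic cobordism
spectrum}, arXiv:2606.12001.

\bibitem{NSO} N.~Naumann, M.~Spitzweck and P.~A. {\O}stv{\ae}r, \emph{Motivic
Landweber exactness}, Doc. Math. \textbf{14} (2009), 551--593.

\bibitem{PPR} I.~Panin, K.~Pimenov and O.~R\"ondigs, \emph{A universality theorem
for Voevodsky's algebraic cobordism spectrum}, Homology Homotopy Appl.
\textbf{10} (2008), 211--226.

\bibitem{PW} I.~Panin and C.~Walter, \emph{On the algebraic cobordism spectra MSL
and MSp}, arXiv:1011.0651.

\bibitem{Sna} V.~P. Snaith, \emph{A stable decomposition of $\Omega^nS^nX$},
J. London Math. Soc. (2) \textbf{7} (1974), 577--583.

\bibitem{Yang} N.~Yang, \emph{Split Milnor--Witt motives and its applications to
fiber bundles}, arXiv:2011.00833.

\bibitem{Zol} E.~Zolotarev, \emph{The geometric diagonal of the special linear
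algebraic cobordism}, arXiv:2409.16962.

\end{thebibliography}

\end{document}
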